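\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\Qb{{\overline\Q}}
\newcommand\Fb{{\overline F}}
\newcommand\kb{{\bar k}}
\newcommand\cB{\mathcal B}
\newcommand\M{\operatorname{M}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Br{\operatorname{Br}}
\newcommand\acc[2]{{}^{#1}\hskip-0.1ex{#2}}

\title[A short construction of Ribet-Pyle varieties]{A short construction of Ribet-Pyle varieties with a given absolutely simple factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
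\subjclass[2020]{11G10, 14K15}
\keywords{Abelian $k$-varieties, Ribet-Pyle varieties, varieties of $\GL_2$-type, descent up to isogeny}

\begin{document}

\begin{abstract}
Over a number field $k$, Guitart proved that the absolutely simple factors of Ribet-Pyle varieties are exactly the simple abelian $k$-varieties. We give a shorter proof. The Ribet-Pyle variety is obtained by a single descent, and its endomorphism algebra is read off from the descent datum. The only result of class field theory that we quote is Tate's theorem on the vanishing of $H^2(G_k,\Qb^*)$. We also recover the description of the absolutely simple factors of the varieties over $k$ of $\GL_2$-type.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$, with absolute Galois group $G_k$. An \emph{abelian $k$-variety} is an abelian variety over $\kb$ that is isogenous to each of its $G_k$-conjugates by an isogeny respecting all endomorphisms. A \emph{Ribet-Pyle variety} is an abelian variety $A/k$ such that $A_\kb$ is a $k$-variety and $\End^0_k(A)$ is a maximal subfield of $\End^0_\kb(A)$. This note gives a short proof of the theorem that links the two notions.

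The subject began with the varieties of \emph{$\GL_2$-type}, those for which $\End_k^0(A)$ is a field of degree $\dim A$. For $k=\Q$, and in the absence of complex multiplication, Ribet \cite{ribet} identified their one-dimensional factors over $\Qb$ with the elliptic $\Q$-curves. Pyle \cite{pyle} then treated factors of any dimension. Guitart extended these results to all number fields, by deducing them from the following statement \cite[Theorem 1.2]{guitart}. Recall that a variety is \emph{isotypic} if it is isogenous to a power of a simple one.

\begin{theorem}[Guitart]\label{thm:main}
Let $k$ be a number field.
\begin{enumerate}
\item If $A/k$ is a Ribet-Pyle variety, then $A_\kb\sim B^n$ for a simple abelian $k$-variety $B$ and some $n\geq1$.
\item If $B/\kb$ is an isotypic abelian $k$-variety, for instance a simple one, then $B^n\sim A_\kb$ for a Ribet-Pyle variety $A/k$ and some $n\geq 1$.
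\end{enumerate}
\end{theorem}

The word ``isotypic'' does not appear in \cite[Theorem 1.2]{guitart}, where the second part is proved for simple $B$. It cannot be dropped (Remark \ref{rem:isotypic}). Later work, such as \cite[\S1]{wu} and \cite[\S3]{ffg}, refers to \cite{guitart} for the second part, and we know of no other proof of it over a general number field.

Let $B$ be simple, and let $\cB=\End^0_\kb(B)$ have center $F$ and Schur index $t$. We keep the framework of Ribet, Pyle and Guitart. One attaches to $B$ a $2$-cocycle, trivializes it by a map $\beta$ using Tate's theorem, and uses $\beta$ to descend a power of $B$ to $k$. We also take from \cite{guitart} the idea of adjusting $\beta$ so that the field $E$ generated by its values contains enough roots of unity to split $\cB$. The argument becomes simpler in three ways.

First, Guitart splits $\cB$ by combining the Grunwald-Wang Theorem, the local-global criterion for splitting fields and the Kronecker-Weber Theorem. We use none of them. Tate's theorem, which is needed anyway, does the job in a few lines when it is applied to an extension of $F$ instead of $k$. Tate's theorem itself rests on class field theory, so the gain is that one deep input replaces four.

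Second, Guitart embeds $E$ in a matrix algebra over $F$ and descends to an auxiliary variety $X_\beta$. He computes $\End_k^0(X_\beta)$ with the Double Centralizer Theorem, decomposes $X_\beta\sim A^t$, and checks maximality by counting dimensions. We embed $E$ in $\M_n(\cB)$ as its own centralizer \emph{before} descending. The descent then produces $A$ itself, with $\End_k^0(A)=E$, and these steps disappear. That Ribet-Pyle varieties have descent data of this shape is observed a posteriori in \cite[Proposition 2.13]{guitart}. Here it is the starting point.

Third, two smaller steps become immediate. Roots of unity are put into $E$ by looking at a subgroup on which $\beta$ is constant, which avoids the auxiliary characters of \cite[Lemma 2.6]{guitart} and their orders. The passage from $B^n$ to $B$ uses one entry of a matrix in place of the Skolem-Noether Theorem.

Section \ref{sec:RP} proves Theorem \ref{thm:main}, including the descent lemma. Apart from Tate's theorem it uses only textbook facts on abelian varieties and Brauer groups. Section \ref{sec:GL2} derives the consequence for varieties of $\GL_2$-type.

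\section{Ribet-Pyle varieties and their simple factors}\label{sec:RP}

We work up to isogeny. Thus a morphism $X\to Y$ is an element of $\Hom(X,Y)\otimes\Q$, and an isogeny is an invertible morphism. Cochains on Galois groups are locally constant, and $\zeta_m$ is a primitive $m$-th root of unity.

\begin{definition}
Let $X/\kb$ be an abelian variety and let $\sigma\in G_k$. A morphism $\mu\colon\acc\sigma X\to X$ is \emph{compatible} if
\[
\mu\,\acc\sigma\varphi=\varphi\,\mu\qquad\text{for all }\varphi\in\End^0_\kb(X).
\]
We call $X$ an \emph{abelian $k$-variety} if there is a compatible isogeny $\mu_\sigma\colon \acc\sigma X\to X$ for every $\sigma\in G_k$.
\end{definition}

This property depends only on the isogeny class of $X$.

\begin{lemma}\label{lem:powers}
Let $B/\kb$ be simple and let $n\geq1$. Then $B$ is a $k$-variety if and only if $B^n$ is.
\end{lemma}

\begin{proof}
A compatible isogeny for $B$, acting diagonally, is compatible for $B^n$. Conversely, write a compatible isogeny $\acc\sigma B^n\to B^n$ as a matrix of morphisms $\acc\sigma B\to B$. Compatibility with the matrices $\operatorname{diag}(\varphi,\dots,\varphi)$ says that every entry is compatible. Some entry is nonzero, and it is an isogeny because $B$ is simple.
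\end{proof}

\begin{proposition}\label{prop:easy}
If $A/k$ is a Ribet-Pyle variety, then $A_\kb$ is isogenous to a power of a simple abelian $k$-variety.
\end{proposition}

\begin{proof}
We begin as in \cite[Proposition 2.4]{guitart}. Since $\acc\sigma A=A$, a compatible isogeny $\mu_\sigma$ is a unit of $\End^0_\kb(A)$, and $\acc\sigma\varphi=\mu_\sigma^{-1}\varphi\mu_\sigma$. So $G_k$ fixes the center of $\End^0_\kb(A)$. The center is therefore a subalgebra of the number field $\End_k^0(A)$, hence a field. Thus $A_\kb\sim B^n$ with $B$ simple, and Lemma \ref{lem:powers} applies.
\end{proof}

The substance of Theorem \ref{thm:main} is the converse.

\begin{theorem}\label{thm:construction}
Let $B/\kb$ be a simple abelian $k$-variety. There is a Ribet-Pyle variety $A/k$ such that $A_\kb\sim B^n$ for some $n$, and such that $\End^0_k(A)$ is its own centralizer in $\End^0_\kb(A)$.
\end{theorem}

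The proof comes after four short lemmas.

\subsection*{Two consequences of Tate's theorem}
We use the following result, proved in \cite[\S6.5]{serre}.

\begin{theorem}[Tate]\label{thm:tate}
Let $L$ be a number field, and let $c\colon G_L\times G_L\to\Qb^*$ be a $2$-cocycle for the trivial action. Then there is a locally constant map $\beta\colon G_L\to\Qb^*$ with
\[
c(\sigma,\tau)=\beta(\sigma)\beta(\tau)\beta(\sigma\tau)^{-1}.
\]
\end{theorem}

This is equivalent to the usual form $H^2(G_L,\Q/\Z)=0$, because $\Qb^*$ modulo its torsion is uniquely divisible. Such a $\beta$ is called a \emph{splitting map} for $c$. It takes finitely many values.

\begin{lemma}\label{lem:twist}
Let $c\colon G_k\times G_k\to\Qb^*$ be a $2$-cocycle for the trivial action, and let $m\geq1$. Then $c$ has a splitting map whose values generate a field containing $\zeta_m$.
\end{lemma}

\begin{proof}
Take any splitting map $\beta_0$, and a finite extension $K/k$ such that $\beta_0$ is constant on $G_K$. Choose a prime $p\equiv1\pmod m$ that is unramified in $K$. Then $K\cap\Q(\zeta_p)=\Q$, so the cyclotomic character $G_k\to(\Z/p\Z)^*$ is surjective even on $G_K$. Compose it with a surjection $(\Z/p\Z)^*\to\langle\zeta_m\rangle$. This gives a character $\chi$ of $G_k$ with $\chi(h)=\zeta_m$ for some $h\in G_K$. Now $\beta=\chi\beta_0$ is a splitting map, and $\beta(h)/\beta(1)=\zeta_m$.
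\end{proof}

The statement of the next lemma is classical. Its proof runs in reverse the comparison with the Brauer group that underlies the proof of Theorem \ref{thm:tate}.

\begin{lemma}\label{lem:cyclotomic}
A central simple algebra over a number field $F$ is split by $F(\zeta_m)$ for some $m$.
\end{lemma}

\begin{proof}
Its class in $\Br(F)=H^2(G_F,\Fb^*)$, with the natural action, is killed by some $r\geq1$. By the Kummer sequence, the class is represented by a cocycle $a$ with values in $\langle\zeta_r\rangle$. Put $L=F(\zeta_r)$. Since $G_L$ fixes these values, the restriction of $a$ to $G_L$ is also a cocycle for the trivial action. By Theorem \ref{thm:tate},
\begin{equation}\label{eq:b}
a(\sigma,\tau)=b(\sigma)b(\tau)b(\sigma\tau)^{-1}\qquad(\sigma,\tau\in G_L)
\end{equation}
for some locally constant $b$. As $a^r=1$, the map $b^r$ is a character with finite image. So $b$ takes values in $\langle\zeta_m\rangle$ for some multiple $m$ of $r$. On $G_{F(\zeta_m)}$ we have $\sigma(b(\tau))=b(\tau)$, so there \eqref{eq:b} expresses $a$ as a coboundary for the natural action. Hence the class vanishes in $\Br(F(\zeta_m))$.
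\end{proof}

\subsection*{Maximal subfields and descent}
Both lemmas of this paragraph are known. The first is standard (see \cite[Chapter 13]{pierce}), and the second is due to Ribet \cite[\S8]{ribet}. We include their proofs.

\begin{lemma}\label{lem:embed}
Let $\cB$ be a central division algebra of dimension $t^2$ over $F$, and let $E/F$ be a finite extension that splits $\cB$. Then $n=[E:F]/t$ is an integer, and there is an $F$-algebra embedding $E\subseteq\M_n(\cB)$ in which $E$ is its own centralizer.
\end{lemma}

\begin{proof}
The space $W=E^t$ of row vectors is a right module over $\M_t(E)\simeq\cB\otimes_FE$. Its dimension over $\cB$ is $t[E:F]/t^2=n$, so scalar multiplication embeds $E$ in $\End_\cB(W)\simeq\M_n(\cB)$. The centralizer of $E$ is $\End_{\M_t(E)}(E^t)=E$.
\end{proof}

We say that a family of morphisms $\nu_\sigma\colon\acc\sigma X\to X$, indexed by $\sigma\in G_k$, is \emph{locally constant} if $X$ has a model over a finite Galois extension $K/k$ for which $\nu_\sigma$ depends only on $\sigma|_K$.

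\begin{lemma}\label{lem:descent}
Let $\nu_\sigma\colon\acc\sigma X\to X$ be a locally constant family of isogenies with $\nu_{\sigma\tau}=\nu_\sigma\,\acc\sigma\nu_\tau$. Then there are an abelian variety $A/k$ and an isogeny $\kappa\colon X\to A_\kb$ such that $\acc\sigma\kappa=\kappa\,\nu_\sigma$ for all $\sigma\in G_k$.
\end{lemma}

\begin{proof}
With $K$ as above, let $R/k$ be the Weil restriction of $X/K$. It comes with a $K$-morphism $\pi\colon R_K\to X$ whose conjugates identify $R_\kb$ with $\prod_{\tau\in\Gal(K/k)}\acc\tau X$. Define $\kappa\colon X\to R_\kb$ by $\acc\tau\pi\,\kappa=\nu_\tau^{-1}$ for all $\tau$. Conjugating this equation by $\sigma$ gives
\[
\acc{\sigma\tau}\pi\;\acc\sigma\kappa=\acc\sigma\nu_\tau^{-1}=\nu_{\sigma\tau}^{-1}\,\nu_\sigma=\acc{\sigma\tau}\pi\,\kappa\,\nu_\sigma
\]
for all $\tau$, so $\acc\sigma\kappa=\kappa\,\nu_\sigma$. The image of $\kappa$ is therefore stable under $G_k$, and equals $A_\kb$ for an abelian subvariety $A\subseteq R$ defined over $k$. Since $\pi\kappa$ is invertible, $\kappa$ is an isogeny onto $A_\kb$.
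\end{proof}

\subsection*{The construction}
Let $B$ be a simple abelian $k$-variety. Put $\cB=\End^0_\kb(B)$, let $F\subset\Qb$ be its center, and write $[\cB:F]=t^2$.

Choose a finite Galois extension $K/k$ over which $B$ and its endomorphisms are defined. Then choose compatible isogenies $\mu_\sigma$ that depend only on $\sigma|_K$. Both $\mu_\sigma\,\acc\sigma\mu_\tau$ and $\mu_{\sigma\tau}$ are compatible isogenies $\acc{\sigma\tau}B\to B$, so they differ by a central element:
\begin{equation}\label{eq:c}
\mu_\sigma\,\acc\sigma\mu_\tau=c(\sigma,\tau)\,\mu_{\sigma\tau},\qquad c(\sigma,\tau)\in F^*.
\end{equation}
The map $c$ is locally constant, because the finitely many $\mu_\sigma$ are defined over a number field. Expanding $\mu_\rho\,\acc\rho\mu_\sigma\,\acc{\rho\sigma}\mu_\tau$ in two ways, and using compatibility, gives
\[
c(\rho,\sigma)\,c(\rho\sigma,\tau)=c(\sigma,\tau)\,c(\rho,\sigma\tau).
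\]
So $c$ is a $2$-cocycle for the trivial action.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
By Lemma \ref{lem:cyclotomic}, some $F(\zeta_m)$ splits $\cB$. By Lemma \ref{lem:twist}, $c$ has a splitting map $\beta$ such that the number field $E=F(\beta(G_k))$ contains $\zeta_m$. Then $E$ splits $\cB$. By Lemma \ref{lem:embed}, we may regard $E$ as a subfield of $\M_n(\cB)=\End^0_\kb(B^n)$ that is its own centralizer, where $n=[E:F]/t$.

Let $\mu_\sigma$ act diagonally on $B^n$, and consider the locally constant family
\[
\nu_\sigma=\beta(\sigma)^{-1}\mu_\sigma\colon\acc\sigma B^n\longrightarrow B^n .
\]
By compatibility and \eqref{eq:c},
\[
\nu_\sigma\,\acc\sigma\nu_\tau
=\beta(\sigma)^{-1}\beta(\tau)^{-1}\mu_\sigma\,\acc\sigma\mu_\tau
=\beta(\sigma)^{-1}\beta(\tau)^{-1}c(\sigma,\tau)\,\mu_{\sigma\tau}
=\nu_{\sigma\tau}.
\]
Lemma \ref{lem:descent} gives $A/k$ and an isogeny $\kappa\colon B^n\to A_\kb$ with $\acc\sigma\kappa=\kappa\nu_\sigma$. By Lemma \ref{lem:powers}, $A_\kb$ is a $k$-variety. For $\varphi\in\M_n(\cB)$ we have
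\[
\acc\sigma{(\kappa\varphi\kappa^{-1})}
=\kappa\,\nu_\sigma\,\acc\sigma\varphi\,\nu_\sigma^{-1}\kappa^{-1}
=\kappa\,\beta(\sigma)^{-1}\varphi\,\beta(\sigma)\,\kappa^{-1}.
\]
Thus $\kappa\varphi\kappa^{-1}$ is defined over $k$ if and only if $\varphi$ commutes with every $\beta(\sigma)$. This means that $\varphi$ centralizes $E$, that is, $\varphi\in E$. So $\End_k^0(A)=\kappa E\kappa^{-1}$ is a field equal to its own centralizer, and in particular it is a maximal subfield.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:easy}, and part (2) for simple varieties is Theorem \ref{thm:construction}. An isotypic $k$-variety is isogenous to some $B^r$ with $B$ simple, and $B$ is a $k$-variety by Lemma \ref{lem:powers}. It remains to arrange that $r\mid n$ in the construction. To do so, multiply $m$ by a prime $q\equiv1\pmod{rt}$ that is unramified in $F$. Then $q-1=[F(\zeta_q):F]$ divides $[E:F]=nt$, so $r\mid n$.
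\end{proof}

\begin{remark}\label{rem:isotypic}
By part (1), the conclusion of part (2) can hold only for isotypic $B$. Other $k$-varieties do exist. An example is the product of two elliptic curves over $k$ without complex multiplication that are not isogenous over $\kb$. So Theorem \ref{thm:main} covers every case in which the converse is true.
\end{remark}

\section{Varieties of $\GL_2$-type and building $k$-blocks}\label{sec:GL2}

We say that $X/\kb$ has \emph{complex multiplication} (CM) if $\End^0_\kb(X)$ contains a commutative semisimple algebra of dimension $2\dim X$ over $\Q$. Fix an embedding $\kb\subset\C$. The next proof is a variant of the one given by Ribet for $k=\Q$ in \cite[Proposition 5.2]{ribet}.

\begin{proposition}\label{prop:GL2}
Let $A/k$ be of $\GL_2$-type, and assume that $A_\kb$ has no CM. Then $E=\End_k^0(A)$ is its own centralizer in $\End^0_\kb(A)$, and $A$ is a Ribet-Pyle variety.
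\end{proposition}

\begin{proof}
The algebra $\End^0_\kb(A)$ acts faithfully on $V=H_1(A(\C),\Q)$, and $\dim_EV=2$. Suppose that some $\varphi\notin E$ commutes with $E$. Then $E[\varphi]$ has dimension $2$ over $E$, by Cayley-Hamilton. It is not a field, since $A_\kb$ has no CM, so it contains an endomorphism of $E$-rank one on $V$. The image $Y$ of this endomorphism has dimension $\frac12[E:\Q]$, as does $A_\kb/Y$, and $E$ acts on both. So $A_\kb\sim Y\times A_\kb/Y$ has CM by $E\times E$, a contradiction.

Hence $E$ is its own centralizer. In particular it contains the center $F$ of $\End^0_\kb(A)$, so $F$ is a field fixed by $G_k$. By the Skolem-Noether Theorem, each $\sigma\in G_k$ acts on $\End^0_\kb(A)$ as $\varphi\mapsto\mu_\sigma^{-1}\varphi\mu_\sigma$ for some unit $\mu_\sigma$. These units are compatible isogenies.
\end{proof}

\begin{definition}
Let $B$ be a simple abelian $k$-variety whose endomorphism algebra has center $F$ and Schur index $t$. Following \cite{guitart}, we call $B$ a \emph{building $k$-block} if $t\leq2$ and $t[F:\Q]=\dim B$.
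\end{definition}

We now recover \cite[Theorem 3.3]{guitart}, by the same dimension count.

\begin{theorem}
If $A/k$ is of $\GL_2$-type and $A_\kb$ has no CM, then $A_\kb$ is isogenous to a power of a building $k$-block. Every building $k$-block arises in this way.
\end{theorem}

\begin{proof}
Suppose that $A_\kb\sim B^n$ with $B$ simple, and let $\cB$, $F$, $t$ be as before. Suppose also that $E=\End_k^0(A)$ is a field equal to its centralizer in $\M_n(\cB)$. Then $[E:F]=nt$ by \cite[\S13.1]{pierce}, so
\begin{equation}\label{eq:ratio}
\frac{[E:\Q]}{\dim A}=\frac{t[F:\Q]}{\dim B}.
\end{equation}

Let $A$ be of $\GL_2$-type without CM. Propositions \ref{prop:GL2} and \ref{prop:easy} put us in this situation, with $B$ a $k$-variety, and \eqref{eq:ratio} gives $t[F:\Q]=\dim B$. Moreover $H_1(B(\C),\Q)$ is a vector space over $\cB$. So $t^2[F:\Q]$ divides $2t[F:\Q]$, and $t\leq2$.

Conversely, let $B$ be a building $k$-block, and take $A$ from Theorem \ref{thm:construction}. By \eqref{eq:ratio}, $A$ is of $\GL_2$-type. It has no CM, because a commutative semisimple subalgebra of $\M_n(\cB)$ has dimension at most $nt[F:\Q]=\dim A$ over $\Q$.
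\end{proof}

\end{document}
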